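\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\rpd}{\R_+^d}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Pbar}{\overline P}

\title{An elementary proof of the Poisson law for large excursions\\
of quasi-stationary birth and death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a multispecies birth and death process with a large carrying capacity $K$, started from its quasi-stationary distribution. Collet, Mart\'inez and M\'el\'eard proved that its excursions out of a neighborhood of the equilibrium, counted on a clumping time scale, are asymptotically Poisson. We give a short proof of this theorem from the Perron--Frobenius theorem, Dynkin's formula and Kurtz's law of large numbers. It needs no mixing estimate, q-process, Chen--Stein bound or large deviation principle. It also removes the conditions on the boundary of the neighborhood, and applies to every exponentially large clumping scale that is negligible compared with the exit time.
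\end{abstract}

\section{Introduction}

\subsection{The model and main result}

A population of $d\ge1$ species is modeled by a Markov process $(N(t))_{t\ge0}$ on $\Z_+^d$ with generator
\[
Qf(n)=K\sum_{j=1}^d\Big[B_j\big(\tfrac nK\big)\big(f(n+e_j)-f(n)\big)
+D_j\big(\tfrac nK\big)\big(f(n-e_j)-f(n)\big)\Big].
\]
The parameter $K$ is large and will often be left out of the notation. The vector fields $B$ and $D$ satisfy the hypotheses {\bf (HV)} of \cite{CMM}, see Subsection~\ref{hypo}. The semi-flow $(\varphi_t)$ of $B-D$ has an attracting fixed point $x_*$ in the interior of $\rpd$. We set $n_*=[Kx_*]$, where $[\,\cdot\,]$ is the integer part, taken coordinatewise.

The state $0$ is absorbing and is reached at an almost surely finite time $\tau_0$. For large $K$ the process has a unique quasi-stationary distribution (q.s.d.) \cite[Theorem 3.1]{CCM}. This is a probability measure $\nu_K$ on $\Z_+^d\setminus\{0\}$ such that, for some $\lambda_K>0$,
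\begin{equation}\label{qsd}
\PP_{\nu_K}\big(N(t)\in\cdot\,,\ \tau_0>t\big)=e^{-\lambda_Kt}\,\nu_K,\qquad t\ge0 .
\end{equation}
This definition is the only information on $\nu_K$ and $\lambda_K$ that we use.

For $A\subset\rpd$, let $K*A=\{n\in\Z_+^d: n/K\in A\}$ and $T_A=\inf\{t\ge0:N(t)\notin K*A\}$. Exits from $K*A$ come in clumps. To count the clumps, one cuts time into blocks of length $\eta_K$ and sets
\[
X_j=\begin{cases}1&\text{if $N(t)\notin K*A$ for some $t\in[j\eta_K,(j+1)\eta_K)$},\\
0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
Assume {\bf (HV)}, and let $A\subset\rpd$ be a bounded neighborhood of $x_*$ with $0\notin\overline A$. There exist $c>0$ and, for large $K$, numbers $\theta_K\in[\lambda_K,e^{-cK}]$ with the following property. Suppose that the numbers $\eta_K>0$ and the integers $M_K$ satisfy
\begin{equation}\label{scales}
\liminf_{K\to\infty}\frac{\log\eta_K}{K}>0,\qquad M_K\to\infty,\qquad \theta_K\,\eta_K\,M_K\to1,
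\end{equation}
as they do for $\eta_K=M_K=[\theta_K^{-1/2}]$. Then for every $s>0$,
\[
\lim_{K\to\infty}\dtv\bigg(\mathscr L^{(\PP_{\nu_K})}\Big(\sum_{j=0}^{[M_Ks]}X_j\Big),\ \mathrm{Poisson}(s)\bigg)=0 .
\]
\end{theorem}

Here $\mathscr L^{(\PP)}$ is the law under $\PP$ and $\dtv$ is the total variation distance.

Theorem~\ref{main} contains the main theorem of Collet, Mart\'inez and M\'el\'eard \cite[Theorem 1.1]{CMM}. Their theorem asserts that a suitable pair $(\eta_K,M_K)$ exists when $A$ satisfies their Assumption {\bf (HS)}. That assumption asks in addition that $A$ be open and connected, that $\overline A$ lie in the interior of $\rpd$, and that $\partial A$ be regular, with $B-D$ pointing strictly inward. The particular pair constructed in \cite{CMM} also satisfies \eqref{scales}, see Proposition~\ref{their}. We do not revisit their results on deterministic initial states, the large deviation potential, occupation times or records.

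The proof in \cite{CMM}, the only earlier one that we know, starts from the quantitative convergence to $\nu_K$ established in \cite{CCM}. It shows that the process conditioned to survive forever (the q-process) is $\phi$-mixing, applies Chen's Poisson approximation \cite{Chen} to it after a variance computation, and then returns to $\PP_{\nu_K}$. The time scales are separated by means of large deviation theory \cite{SW} and a strict monotonicity property of the potential.

We start instead from a q.s.d.\ $\alpha$ of the process killed on leaving the \emph{finite} set $K*A$. The number $\theta=\theta_K$ is its killing rate. After a block without an exit, the law of the process is exactly $\alpha$ again. As a result, replacing the $X_j$ by independent variables costs at most $\dtv(\alpha P_\eta,\alpha)$ per block, where $(P_t)$ is the semigroup of $N$. If $\gamma$ is the law of the exit point, then
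\[
\alpha P_\eta-\alpha=\theta\int_0^\eta(\gamma-\alpha)P_t\,dt .
\]
There are about $s/(\theta\eta)$ blocks, so it is enough that the \emph{time averages} of $\gamma P_t$ and $\alpha P_t$ be close, with no rate required. This holds as soon as the process is likely to visit $n_*$ within a time $o(\eta)$. Since $\eta$ is exponentially large, a crude bound on that hitting time suffices.

Several ingredients are borrowed. Quasi-stationary distributions on finite sets go back to Darroch and Seneta \cite{DS}. Comparison with such a distribution is a known route to the exponential law of the \emph{first} exit time, see Aldous \cite{Aldous} and Fernandez et al.\ \cite{FMNSS}. Barbour and Pollett \cite{BP1,BP2} compare quasi-equilibrium distributions through the hitting time of one state, and Proposition~\ref{close} is in that spirit. Lemma~\ref{average} is a form of the shift-coupling inequality \cite{AT}. The Lyapunov function in Lemma~\ref{stay} comes from \cite[Theorem 4.1]{CCM}. Forcing a short path at a small exponential cost, as in Lemma~\ref{access}, is a device of Freidlin and Wentzell \cite{FW}. For repeated visits of recurrent chains to rare sets, see Erhardsson \cite{Erh} and Pittel \cite{Pittel}. What we add is the block comparison just described, which reduces the Poisson law to these simple tools.

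Section~\ref{estimates} contains the estimates on exit and hitting times and defines $\theta_K$. Theorem~\ref{main} is proved in Section~\ref{proof}. Section~\ref{expo}, which is not needed for that proof, deduces the exponential law of $T_A$ and treats the scales chosen in \cite{CMM}.

\subsection{Standing assumptions}\label{hypo}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell^1$ norm. As in \cite[Section 2.1]{CCM}, the fields $B$ and $D$ are locally Lipschitz with nonnegative components, and $D_j(x)=0$ when $x_j=0$, so that the process stays in $\Z_+^d$. Put
\[
\widehat B(y)=\sup_{\|x\|_1=y}\ \sum_jB_j(x),\qquad \widehat D(y)=\inf_{\|x\|_1=y}\ \sum_jD_j(x).
\]
We use only the following parts of {\bf (HV)}, numbered as in \cite{CMM}.
\begin{description}
\item[(HV1)] Each of $B$ and $D$ vanishes at $0$ and nowhere else.
\item[(HV2), (HV7)] The point $x_*$ is interior to $\rpd$, and $B_j(x_*)=D_j(x_*)>0$ for all $j$.
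\item[(HV3)] For some $\beta>0$ and $R>\|x_*\|$, every $x\in\rpd$ with $\|x\|<R$ satisfies
\[
\langle B(x)-D(x),x-x_*\rangle\le-\beta\,\|x\|\,\|x-x_*\|^2 .
\]
\item[(HV5)] For some $L\in(0,R)$, we have $\widehat B(y)\le\widehat D(y)/2$ whenever $y>L$.
\item[(HV6)] For some $y_0>0$, $\widehat D$ is increasing on $[y_0,\infty)$ and $I=\int_{y_0}^\infty dy/\widehat D(y)$ is finite.
\end{description}
By (HV5) the function $Q\|\cdot\|_1$ is bounded above, so the process does not explode.

\section{Estimates on exit and hitting times}\label{estimates}

From now on $A$ is as in Theorem~\ref{main}. Note that $T_A\le\tau_0$. Fix $r\in(0,1)$ so small that the closed ball $\mathcal B$ of center $x_*$ and radius $r$ lies in $A\cap\{\|x\|<R\}$, and all the $B_j$ and $D_j$ are positive on $\mathcal B$. The letter $C$ stands for positive constants independent of $K$. Let
\[
H=\inf\{t\ge0:N(t)=n_*\}.
\]

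\subsection{Approaching the equilibrium and staying near it}

Kurtz's law of large numbers \cite[Chapter 11, Theorem 2.1]{EK} gives the following: if $N(0)/K\to x\in\rpd$, then $N(t)/K\to\varphi_t(x)$ in probability for each fixed $t$.

\begin{lemma}\label{approach}
For every compact set $G\subset\rpd\setminus\{0\}$ and every $\rho>0$,
\[
\lim_{K\to\infty}\ \inf_{n\in K*G}\PP_n\big(\|N(t)/K-x_*\|<\rho\text{ for some }t\le K\big)=1 .
\]
\end{lemma}

\begin{proof}
We first check that every orbit $x(t)=\varphi_t(x)$ with $x\ne0$ tends to $x_*$. By uniqueness, $x(t)$ never vanishes. While $\|x(t)\|_1>L$, the derivative of $\|x(t)\|_1$ is at most $-\frac12\sum_jD_j(x(t))$. By (HV1), we therefore have $\|x(t)\|_1\le(L+R)/2$ from some time on. After that time (HV3) applies, and $v(t)=\|x(t)-x_*\|^2$ satisfies $v'\le-2\beta\|x(t)\|\,v$. If $\int^\infty\|x(t)\|\,dt=\infty$, then $v\to0$. Otherwise $x(t)\to0$, because $x'$ is bounded, and $v$ decreases to $\|x_*\|^2$. This is impossible, since $\|z-x_*\|<\|x_*\|$ for all small nonzero $z\in\rpd$.

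By compactness, it is enough to prove the lemma along sequences of initial states with $n/K\to x\in G$. Choose $t$ with $\|\varphi_t(x)-x_*\|<\rho$ and apply the law of large numbers.
\end{proof}

\begin{lemma}\label{stay}
There is $c>0$ such that for large $K$, all $n$ with $\|n/K-x_*\|\le r/2$ and all $t\ge0$,
\[
\PP_n(T_A>t)\ge(1-e^{-cK})\exp(-t\,e^{-cK}).
\]
\end{lemma}

\begin{proof}
Write $y=n/K-x_*$, and let $U=\{n:\|y\|<r\}$ and $f(n)=e^{aK\|y\|^2}$ with $0<a\le1$. Then $f(n\pm e_j)/f(n)=\exp(\pm2ay_j+a/K)$. Since $e^z-1\le z+Cz^2$ for $|z|\le3$, we have on $U$
\[
\frac{Qf}{f}\le2aK\big\langle(B-D)(n/K),y\big\rangle+Ca^2K\|y\|^2+C,
\]
with $C$ independent of $a$. By (HV3) the scalar product is at most $-\beta'\|y\|^2$, where $\beta'=\beta\min_{\mathcal B}\|x\|>0$. Fix $a\le\beta'/C$. Then
\[
Qf\le(C-\beta'\log f)f\le b-f\quad\text{on }U,\qquad\text{where } b=\sup_{z\ge1}z\,(C+1-\beta'\log z)<\infty .
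\]
Let $F=e^{ar^2K}$ and $\kappa=b/F$, so that $\kappa\le1$ for large $K$. The function $g=\max(1-f/F,0)$ equals $1-f/F$ on $U$ and vanishes off $U$. Hence on $U$,
\[
Qg\ge-Qf/F\ge f/F-\kappa\ge-\kappa g .
\]
If $\sigma\le T_A$ is the exit time from $U$, Dynkin's formula gives
\[
g(n)\le\EE_n\big[e^{\kappa(t\wedge\sigma)}g(N(t\wedge\sigma))\big]\le e^{\kappa t}\,\PP_n(\sigma>t).
\]
For $\|y\|\le r/2$ we have $g(n)\ge1-e^{-3ar^2K/4}$, so we can take $c=ar^2/2$.
\end{proof}

\subsection{Hitting the state $n_*$}

\begin{lemma}\label{access}
For every $\varepsilon>0$ and large $K$, we have $\ \inf_{n\ne0}\PP_n(H\le3K)\ge e^{-\varepsilon K}$.
\end{lemma}

\begin{proof}
There are $\delta_0,q\in(0,1)$ such that, for all large $K$, each of the following events has $\PP_n$-probability at least $q$:
\begin{itemize}
\item[(a)] if $0<\|n\|_1\le\delta_0K$, the first jump occurs before time $1$ and is a birth;
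\item[(b)] if $0<\|n-n_*\|_1\le\delta_0K$, the first jump occurs before time $1$ and decreases $\|n-n_*\|_1$.
\end{itemize}
For (b), note that on $K*\mathcal B$ all $2d$ jump rates lie between $K/C$ and $CK$. For (a), note that $x_*-x$ has positive coordinates when $x$ is small, so (HV3) gives $\langle B(x),x_*-x\rangle\ge\beta\|x\|\,\|x-x_*\|^2$. The total birth rate is thus at least $\|n\|/C\ge1/C$, while the total jump rate is at most $C\|n\|$ by the Lipschitz property.

Fix $\delta\in(0,\delta_0)$, and let $y_1=\max(L,y_0)+1$ and $G=\{x\in\rpd:\delta\le\|x\|_1\le y_1\}$. We bring the process to $n_*$ in three stages, each lasting at most $K$.

\emph{Entering $K*G$.} If $0<\|n\|_1<\delta K$, at most $\delta K$ consecutive births suffice. By (a), they occur by time $K$ with probability at least $q^{\delta K}$. If $\|n\|_1>y_1K$, we use the function
\[
w(n)=\sum_{y_1K<i\le\|n\|_1}\frac1{K\widehat D(i/K)} .
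\]
By (HV5) and (HV6), we have $0\le w\le I$ and, for $k=\|n\|_1>y_1K$,
\[
Qw(n)\le\frac{\widehat B(k/K)}{\widehat D((k+1)/K)}-1\le-\frac12 .
\]
By Dynkin's formula the mean time to enter $K*G$ is at most $2I$. So the process enters $K*G$ by time $K$ with probability at least $1/2$.

\emph{Approaching $n_*$.} From $K*G$, by Lemma~\ref{approach}, the process enters $\{\|n-n_*\|_1\le\delta K\}$ by time $K$ with probability at least $1/2$.

\emph{Hitting $n_*$.} From that set, by (b), it hits $n_*$ by time $K$ with probability at least $q^{\delta K}$.

The strong Markov property gives $\PP_n(H\le3K)\ge q^{2\delta K}/4$ for all $n\ne0$. As $q$ does not depend on $\delta$, we conclude by taking $\delta$ small.
\end{proof}

\begin{corollary}\label{return}
For every compact set $G\subset\rpd\setminus\{0\}$ and every $\varepsilon>0$,
\[
\lim_{K\to\infty}\ \inf_{n\in K*G}\PP_n\big(H\le e^{\varepsilon K}\big)=1 .
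\]
\end{corollary}

\begin{proof}
We may assume $\varepsilon<c$. Let $t=e^{\varepsilon K}$. Lemma~\ref{approach} with $\rho=r/2$, the strong Markov property and Lemma~\ref{stay} show that $\PP_n(\tau_0\le t)\to0$ uniformly on $K*G$. Applying Lemma~\ref{access} with $\varepsilon/2$ at the times $0,3K,6K,\dots$, we get
\[
\PP_n(H>t,\ \tau_0>t)\le\big(1-e^{-\varepsilon K/2}\big)^{[t/(3K)]}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Choice of $\theta_K$}

\begin{lemma}\label{perron}
For large $K$, there are a probability measure $\alpha=\alpha_K$ on $K*A$ and a number $\theta=\theta_K\in[\lambda_K,e^{-cK}]$ such that
\begin{equation}\label{alpha}
\PP_\alpha\big(N(t)\in\cdot\,,\ T_A>t\big)=e^{-\theta t}\alpha,\qquad t\ge0 .
\end{equation}
Moreover $\alpha Q=\theta(\gamma-\alpha)$, where $\gamma$ is a probability measure carried by states within distance $1$ of $K*A$.
\end{lemma}

\begin{proof}
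Let $S$ be the finite set of states that the process can reach from $n_*$ without leaving $K*A$, including $n_*$ itself. Let $Q_S$ be the restriction of the matrix $Q$ to $S\times S$. Then $e^{tQ_S}$ is the semigroup of the process started in $S$ and killed at time $T_A$. The off-diagonal entries of $Q_S$ are nonnegative. By the Perron--Frobenius theorem, in the form that does not assume irreducibility, $Q_S$ has a real eigenvalue $-\theta$ of maximal real part, with a probability vector $\alpha$ as left eigenvector. This gives \eqref{alpha}.

The spectral radius of $e^{Q_S}$ is $e^{-\theta}$, so $e^{-\theta}\ge\limsup_{k\to\infty}\PP_{n_*}(T_A>k)^{1/k}$. Lemma~\ref{stay} then yields $\theta\le e^{-cK}$.

By Lemma~\ref{access}, every state of $S$ can be reached from every nonzero state. Hence \eqref{qsd} forces $\nu_K>0$ on $S$, and $\nu_K\ge\zeta\alpha$ for some $\zeta=\zeta_K>0$. Thus $e^{-\lambda_Kt}\ge\zeta\,\PP_\alpha(T_A>t)=\zeta e^{-\theta t}$ for all $t$, which gives $\theta\ge\lambda_K>0$.

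Finally, $\gamma=\alpha+\theta^{-1}\alpha Q$ vanishes on $S$. Off $S$ it is nonnegative and carried by the neighbors of $S$. Its mass is $1$ because the rows of $Q$ sum to zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use two standard facts. Applying a Markov kernel does not increase $\dtv$. If two probability measures dominate a common measure of mass $h$, their distance is at most $1-h$.

\subsection{Time averages}

Let $(P_t)$ be the Markov semigroup of $N$ on all of $\Z_+^d$, and let $\Pbar_u=\frac1u\int_0^uP_t\,dt$.

\begin{lemma}\label{average}
Let $0<t<u$. If $\PP_\mu(H\le t)\ge h$ and $\PP_{\mu'}(H\le t)\ge h$, then
\[
\dtv(\mu\Pbar_u,\mu'\Pbar_u)\le1-h\,(1-t/u).
\]
\end{lemma}

\begin{proof}
On $\{H\le t\}$, the interval $[0,u]$ contains $[H,H+u-t]$. By the strong Markov property at $H$, both measures dominate $\frac hu\int_0^{u-t}P_v(n_*,\cdot)\,dv$, which has mass $h(1-t/u)$.
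\end{proof}

\subsection{The process started from $\alpha$}

\begin{proposition}\label{blocks}
Let $\eta>0$ be the block length and $p=1-e^{-\theta\eta}$. Let $\mathscr L_m$ be the law of $(X_0,\dots,X_{m-1})$ under $\PP_\alpha$, and $\Ber(p)$ the Bernoulli law. Then for all $m\ge1$,
\[
\dtv\big(\mathscr L_m,\Ber(p)^{\otimes m}\big)\le m\,\dtv(\alpha P_\eta,\alpha)
=m\,\theta\eta\ \dtv(\gamma\Pbar_\eta,\alpha\Pbar_\eta).
\]
\end{proposition}

\begin{proof}
Almost surely, $X_0=0$ if and only if $T_A>\eta$. So \eqref{alpha} gives
\begin{align*}
\PP_\alpha\big(X_0=0,\ N(\eta)\in\cdot\,\big)&=(1-p)\,\alpha,\\
\PP_\alpha\big(X_0=1,\ N(\eta)\in\cdot\,\big)&=p\,\alpha+(\alpha P_\eta-\alpha).
\end{align*}
The law of $(X_0,N(\eta))$ is therefore at distance $\dtv(\alpha P_\eta,\alpha)$ from $\Ber(p)\otimes\alpha$. By the Markov property at time $\eta$,
\[
\dtv\big(\mathscr L_m,\Ber(p)\otimes\mathscr L_{m-1}\big)\le\dtv(\alpha P_\eta,\alpha),
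\]
and the inequality follows by induction on $m$.

As $\alpha$ has finite support, the backward equation gives $\frac d{dt}\alpha P_t=\alpha QP_t=\theta(\gamma-\alpha)P_t$. Hence $\alpha P_\eta-\alpha=\theta\eta\,(\gamma-\alpha)\Pbar_\eta$, which proves the equality.
\end{proof}

\subsection{From $\alpha$ to $\nu_K$, and conclusion}

\begin{proposition}\label{close}
For every $\varepsilon>0$ and large $K$, we have $\dtv(\nu_K,\alpha)\le\theta e^{\varepsilon K}$. In particular $\dtv(\nu_K,\alpha)\to0$.
\end{proposition}

\begin{proof}
Let $\Delta=\dtv(\nu_K,\alpha)$, $u=6K$ and $h=e^{-\varepsilon K/2}$. By \eqref{qsd}, \eqref{alpha} and $\lambda_K\le\theta$, we have $\nu_K\Pbar_u\ge e^{-\theta u}\nu_K$ and $\alpha\Pbar_u\ge e^{-\theta u}\alpha$. So $\Pbar_u$ moves each of the two measures by at most $\theta u$.

Write $\nu_K-\alpha=\Delta\,(\mu-\mu')$, where $\mu$ and $\mu'$ are probability measures on $\Z_+^d\setminus\{0\}$. Lemma~\ref{access} and Lemma~\ref{average} with $t=3K$ give $\dtv(\nu_K\Pbar_u,\alpha\Pbar_u)\le(1-h/2)\Delta$. By the triangle inequality,
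\[
\Delta\le2\theta u+(1-h/2)\Delta,\qquad\text{that is,}\qquad\Delta\le24K\,e^{\varepsilon K/2}\,\theta .
\]
This proves the bound. For the last assertion take $\varepsilon<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\eta=\eta_K$, $m=[M_Ks]+1$ and $p=1-e^{-\theta\eta}$. By \eqref{scales}, we have $m\theta\eta\to s$, $p\to0$ and $mp\to s$, and there is $\varepsilon>0$ with $\eta\ge e^{2\varepsilon K}$ for large $K$.

Let $G$ be a compact neighborhood of $\overline A$ in $\rpd\setminus\{0\}$. For large $K$, both $\alpha$ and $\gamma$ are carried by $K*G$. Corollary~\ref{return} and Lemma~\ref{average}, with $t=e^{\varepsilon K}$ and $u=\eta$, show that $\dtv(\gamma\Pbar_\eta,\alpha\Pbar_\eta)\to0$. By Propositions~\ref{blocks} and~\ref{close},
\[
\dtv\Big(\mathscr L^{(\PP_{\nu_K})}(X_0,\dots,X_{m-1}),\Ber(p)^{\otimes m}\Big)
\le\dtv(\nu_K,\alpha)+m\theta\eta\ \dtv(\gamma\Pbar_\eta,\alpha\Pbar_\eta)\longrightarrow0 .
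\]
So the law of $X_0+\dots+X_{m-1}$ is at distance $o(1)$ from the binomial law with parameters $m$ and $p$. The latter converges to $\mathrm{Poisson}(s)$ pointwise on $\Z_+$, hence in total variation.
\end{proof}

\section{The exponential law and the original time scales}\label{expo}

Proposition~\ref{close} and \eqref{alpha} give at once the exponential law of the exit time, with an error bound.

\begin{corollary}\label{explaw}
For every $\varepsilon>0$ and large $K$,
\[
\sup_{t\ge0}\big|\PP_{\nu_K}(T_A>t)-e^{-\theta_Kt}\big|\le\theta_K\,e^{\varepsilon K}.
\]
\end{corollary}

The scales in \cite[Subsection 2.6]{CMM} are built as follows. Let $\delta_K=[K^2]$, and let $\beta_A>0$ be such that $\PP_{\nu_K}(T_A<\delta_K)\le e^{-\beta_AK}$ for large $K$. (By Corollary~\ref{explaw}, any $\beta_A<c$ has this property.) Take $M_K=2^{[\chi K]}$, where $0<\chi\log2<\beta_A$; the further upper bounds on $\chi$ imposed in \cite{CMM} play no role here. Finally, $\eta_K$ is the largest multiple of $\delta_K$ with $\PP_{\nu_K}(T_A\le\eta_K)\le1/M_K$.

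\begin{proposition}\label{their}
This pair $(\eta_K,M_K)$ satisfies \eqref{scales}.
\end{proposition}

\begin{proof}
By \eqref{qsd} and the Markov property, $\PP_{\nu_K}(i\delta_K\le T_A<(i+1)\delta_K)\le e^{-\beta_AK}$ for every integer $i\ge0$. Summing over $i$ gives
\[
\PP_{\nu_K}(T_A\le1/\theta)\le\Big(\frac1{\theta\delta_K}+1\Big)e^{-\beta_AK}.
\]
The left side tends to $1-e^{-1}$ by Corollary~\ref{explaw}, so $\theta\le e^{-\beta_AK}$ for large $K$. Hence $u_K=1/(\theta M_K)$ is at least $e^{2\varepsilon K}$ for some $\varepsilon>0$. For fixed $z>0$, Corollary~\ref{explaw} now gives
\[
M_K\,\PP_{\nu_K}(T_A\le zu_K)=M_K\big(1-e^{-z/M_K}\big)+O\big(e^{\varepsilon K}/u_K\big)\longrightarrow z .
\]
If $0<z<1<z'$, it follows that $zu_K-\delta_K\le\eta_K\le z'u_K$ for large $K$. Thus $\eta_K/u_K\to1$, and \eqref{scales} holds.
\end{proof}

\end{document}
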